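\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hol}{\mathfrak{h}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\ver}{\mathrm{ver}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spann}{span}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}
\title{On manifolds whose flats have flat normal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rank rigidity is known to fail in non-negative curvature, even for compact homogeneous spaces. We show that, for complete real analytic metrics, the normal curvature of the flats is the only obstruction: an irreducible simply connected manifold of non-negative curvature and higher rank is symmetric if and only if $R(Y,\dot\gamma)=0$ for all parallel Jacobi fields $Y$ along generic geodesics $\gamma$. The same holds with no sign condition on the curvature, provided that one Jacobi operator has the smallest kernel allowed by the rank. Neither compactness nor the existence of isometries is assumed. Moreover, we prove that an analytic manifold in which every geodesic lies in a non-flat totally geodesic product, or in a non-flat totally geodesic symmetric space of higher rank, is locally reducible or locally symmetric.
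\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

In a symmetric space of rank $k$, every geodesic is contained in a $k$-flat, that is, in a flat totally geodesic submanifold of dimension $k$. The $k$-flats through a point meet all orbits of the isotropy group orthogonally, so they are the sections of a polar action. One would like to know how much of this picture is needed to recognize a symmetric space.

D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'azquez and Kollross~\cite{ddk}, extending~\cite{kp}, proved that a simply connected homogeneous space of a compact semisimple group is symmetric if its isotropy action is non-trivial and polar. Their proof relies on classification, and they ask for a geometric reason behind it. In this article we discard the group and keep only the sections. We ask when a family of totally geodesic submanifolds containing all geodesics forces a manifold to be symmetric.

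For flat sections this is the problem of rank rigidity. Let $M$ be a Riemannian manifold with curvature tensor $R$. For $v\in TM$ let $R_v=R(\,\cdot\,,v)v$ be the Jacobi operator, and let $P(v)\subseteq\ker R_v$ be the space of initial values of parallel Jacobi fields along the geodesic $\gamma_v$. The \emph{rank} of $M$ is the minimum $k$ of $\dim P(v)$, and $v\ne0$ is \emph{regular} if $\dim P(v)=k$. By the theorem of Ballmann~\cite{ballmann} and Burns and Spatzier~\cite{bs}, a compact manifold of non-positive curvature and rank at least two is locally reducible or locally symmetric. See~\cite{eh,heber,watkins,cls} for extensions. Spatzier and Strake~\cite{ss} showed that this is false in non-negative curvature. There are even compact homogeneous counterexamples, see Example~\ref{ex:twist}.

The flats of a symmetric space have a further property: their normal bundles are flat. By the Gauss, Codazzi and Ricci equations, a flat has flat normal bundle exactly when the endomorphism $R(X,Y)$ vanishes for all vectors $X$, $Y$ tangent to it. We use the infinitesimal form of this condition, which does not presuppose that flats exist:
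\begin{equation}\label{eq:star}\tag{$*$}
R(Y,v)=0\qquad\text{for all regular $v$ and all $Y\in P(v)$.}
\end{equation}
The Jacobi equation by itself gives only $R(Y,v)v=0$. We prove that the difference between these two conditions accounts for the failure of rank rigidity.

\begin{theorem}\label{th:main}
Let $M$ be a complete, simply connected, irreducible, real analytic Riemannian manifold of rank $k\ge2$. Assume one of the following:
\begin{enumerate}
\item $\dim\ker R_v=k$ for some $v\in TM$;
\item the sectional curvature is non-negative, or non-positive, on some non-empty open subset of $M$.
\end{enumerate}
Then $M$ is a symmetric space if and only if it satisfies~\eqref{eq:star}.
\end{theorem}

Irreducible symmetric spaces satisfy both (i) and (ii). Condition (i) concerns a single vector and puts no restriction on the sign of the curvature. Homogeneous metrics and Einstein metrics are always analytic~\cite{besse}.

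Earlier rigidity results without a curvature sign make global assumptions on the flats or restrict the dimension. Heintze, Palais, Terng and Thorbergsson~\cite{hptt} require the isometry group of a compact manifold to be transitive on pointed flats; see also~\cite{samiou}. Eschenburg and Olmos~\cite{eo} impose a condition on the way in which the flats intersect, and Molina and Olmos~\cite{mo} assume that the flats are compact. Bettiol and Schmidt~\cite{bes} settle dimension three. In contrast, \eqref{eq:star} is a local condition on the curvature along single geodesics.

As in~\cite{ballmann}, the last step of our proof is the holonomy theorem of Berger and Simons. The new step takes place on one flat. If its normal bundle is flat, the variations through neighbouring flats solve an overdetermined linear system, and we show that the integrability conditions make a certain matrix symmetric. Geometrically, this says that in each tangent space the distribution orthogonal to the flats is integrable, as it is for a polar representation. Thus orthogonality is a consequence of our hypotheses rather than one of them.

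For non-flat sections of higher rank there is no obstruction at all, and the result is local. We say that a Riemannian manifold has \emph{non-transitive holonomy} if its restricted holonomy group is not transitive on the unit sphere. In dimension at least two, this means that it is locally reducible or locally symmetric of rank at least two.

\begin{theorem}\label{th:nonflat}
Let $M$ be a real analytic Riemannian manifold, not necessarily complete. Assume that each vector in a subset of $TM$ of positive measure is tangent to a non-flat totally geodesic submanifold with non-transitive holonomy. Then $M$ has non-transitive holonomy.
\end{theorem}

This applies to the homogeneous spaces with sections of Kollross and Samiou~\cite{ks}, and it gives a converse of the polydisc theorem for Hermitian symmetric spaces.

We proceed as follows. In \S\ref{sect:prelim} we recall what we need about holonomy and rank. Theorem~\ref{th:main} is proved in \S\ref{sect:flat} and Theorem~\ref{th:nonflat} in \S\ref{sect:nonflat}. In \S\ref{sect:appl} we derive some consequences and show that neither~\eqref{eq:star} nor completeness can be omitted. Finally, \S\ref{sect:open} lists the questions that we leave open.

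\section{Preliminaries}\label{sect:prelim}

Throughout, $M$ is a connected real analytic Riemannian manifold of dimension $n\ge2$, and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. For $u,v\in T_pM$ we write $u^\hor,u^\ver\in T_vTM$ for the horizontal and vertical lifts of $u$ at $v$.

By analyticity, the holonomy algebra $\hol_p$ is spanned by the endomorphisms $(\nabla^j_{x_1,\dots,x_j}R)(y,z)$, $j\ge0$, see~\cite[II.10.8, III.9.2]{kn}. The restricted holonomy group is compact. Hence it is non-transitive if and only if $\dim\hol_pv\le n-2$ for one non-zero $v\in T_pM$, and then this holds for all $v$. We will use the following theorem of Berger and Simons~\cite{simons,olmos}.

\begin{theorem}\label{th:berger}
A Riemannian manifold whose restricted holonomy group is irreducible and not transitive on the unit sphere is locally symmetric of rank at least two.
\end{theorem}

\begin{lemma}\label{lm:function}
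Let $f$ be a smooth function on an open subset $U\subseteq TM$ whose derivative vanishes in all horizontal directions. Then $df((Av)^\ver)=0$ for all $v\in U\cap T_pM$ and $A\in\hol_p$.
\end{lemma}

\begin{proof}
For a field of endomorphisms $A$ put $\widehat A(v)=(Av)^\ver$. For vector fields $X$, $Y$ on $M$ we have
\[
[X^\hor,Y^\hor]=[X,Y]^\hor-\widehat{R(X,Y)},\qquad [X^\hor,\widehat A]=\widehat{\nabla_XA}.
\]
So the fields $A$ with $\widehat Af=0$ form a $C^\infty(M)$-module which contains all $R(X,Y)$ and is closed under covariant differentiation.
\end{proof}

Let $k$ be the rank of $M$, let $\Omega\subseteq TM$ be the set of regular vectors, and let $\pi\colon\Omega\to M$ be the projection. The set $\Omega$ is invariant under the geodesic flow.

\begin{lemma}\label{lm:regular}
The set $\Omega$ is open and dense, and $P$ is an analytic subbundle of $\pi^*TM$. If~\eqref{eq:star} holds for all $v$ in a non-empty open subset of $\Omega$, then it holds on $\Omega$.
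\end{lemma}

\begin{proof}
By analyticity, $P(v)$ is the common kernel of the operators $R^{(j)}_v=(\nabla^j_{v,\dots,v}R)(\,\cdot\,,v)v$, $j\ge0$. Given $v_0\in\Omega$, choose $l$ such that $\Psi_v=(R_v^{(0)},\dots,R_v^{(l)})$ has rank $n-k$ at $v_0$. The rank of $\Psi_v$ never exceeds $n-k$. Hence it equals $n-k$ on an open dense subset $\Omega_0\ni v_0$ of $TM\setminus0$, on which $P=\ker\Psi$. This proves the first statement.

For $v\in\Omega_0$, condition~\eqref{eq:star} says that $Y\mapsto(\Psi_vY,R(Y,v))$ has rank at most $n-k$. If this rank condition holds on a non-empty open set, then it holds on all of $TM$. So~\eqref{eq:star} holds on $\Omega_0$, and on $\Omega$ by continuity.
\end{proof}

\section{Flats with flat normal bundle}\label{sect:flat}

In this section $M$ is complete, has rank $k$ with $2\le k<n$, and satisfies~\eqref{eq:star}. We put $m=n-k$.

Let $N$ be the orthogonal complement of $P$ in $\pi^*TM$, and equip $\pi^*TM$ with the pull-back connection. For $v\in\Omega\cap T_pM$ and $Y\in P(v)$ we define $B_Y,D_Y\colon T_pM\to N(v)$ by
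\[
B_Yu=(\nabla_{u^\hor}Y)^N,\qquad D_Yu=(\nabla_{u^\ver}Y)^N.
\]
Here $Y$ is extended to a local section of $P$, and the result does not depend on the extension. Thus, if $v(s)$ is a curve in $\Omega$ with foot point $p(s)$, and $Y(s)\in P(v(s))$, then
\begin{equation}\label{eq:chain}
(\nabla_sY)^N=B_Y\dot p+D_Y\nabla_sv.
\end{equation}
Note that $B_v=0$ and $D_vu=u^N$. Since $P$ is parallel along geodesics, we also have $B_Yv=0$. Differentiating~\eqref{eq:star} vertically and horizontally gives
\begin{equation}\label{eq:diffstar}
R(D_Yu,v)+R(Y,u)=0,\qquad R(B_Yu,v)+(\nabla_uR)(Y,v)=0.
\end{equation}

\begin{lemma}\label{lm:tangential}
For all $Y,Z\in P(v)$ we have $B_YZ=D_YZ=0$ and $R(Y,Z)=0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:star} and the first Bianchi identity, $R(Y,Z)v=0$. So~\eqref{eq:diffstar} gives $R_vD_YZ=0$. It also gives $(\nabla_vR)(Y,v)=0$ and
\[
\langle R_vB_Yu,x\rangle=-\langle(\nabla_uR)(v,x)Y,v\rangle .
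\]
By the second Bianchi identity in $u,v,x$, the right hand side is symmetric in $u$ and $x$. Hence $\langle R_vB_YZ,x\rangle=\langle B_Yx,R_vZ\rangle=0$, that is, $R_vB_YZ=0$.

Extend $Y$ and $Z$ to parallel fields along $\gamma=\gamma_v$, and let $a,b\in\R$. The Jacobi field $J=(a+bt)Z$ comes from a variation $\gamma_s$ through regular geodesics. Extend $Y$ to the variation so that it is a parallel Jacobi field along each $\gamma_s$. At $s=0$ we have $\nabla_t\nabla_sY=R(\dot\gamma,J)Y=0$. Therefore the field
\[
(\nabla_sY)^N=(a+bt)B_YZ+bD_YZ
\]
is parallel along $\gamma$. By the first paragraph it is annihilated by $R_{\dot\gamma(t)}$ for all $t$. So it lies in $P\cap N=0$. As $a$ and $b$ are arbitrary, $B_YZ=D_YZ=0$. Now $R(Y,Z)=0$ by~\eqref{eq:diffstar}.
\end{proof}

\begin{lemma}\label{lm:surface}
Let $v\in\Omega$ and $Y_0\in P(v)$. Put $\varphi(t,y)=\exp(tv+yY_0)$, $X=\partial_t\varphi$ and $Y=\partial_y\varphi$. Then, on some strip $\R\times(-\varepsilon,\varepsilon)$, the fields $X$ and $Y$ are parallel, $X$ is regular, and $Y\in P(X)$. On this strip $\varphi^*TM$ is flat, and the subbundles $P(X)$ and $N(X)$ are parallel.
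\end{lemma}

\begin{proof}
Let $c$ be the geodesic with $\dot c(0)=Y_0$, and let $v(y)$ be the parallel field along $c$ with $v(0)=v$. Choose $\varepsilon$ such that $v(y)\in\Omega$ for $|y|<\varepsilon$.

On the total space of $P$, consider the vector field whose value at $Z\in P(w)$ is the horizontal lift of $Z^\hor\in T_w\Omega$ for the induced connection of $P$. Along an integral curve $(w(y),Z(y))$, the field $w$ is parallel, the foot point has velocity $Z$, and $\nabla_yZ=B_ZZ=0$. So the integral curve through $(v,Y_0)$ is $(v(y),\dot c(y))$. It follows that $\dot c(y)\in P(v(y))$ for $|y|<\varepsilon$.

Let $\psi(t,y)=\exp(tv(y))$, and for the moment let $X$, $Y$ denote the partial derivatives of $\psi$. Then $X$ is regular, and $Y$ is the Jacobi field with initial data $(\dot c(y),0)$. Hence $Y\in P(X)$ and $\nabla_yX=\nabla_tY=0$. The curvature of $\psi^*TM$ is $R(X,Y)=0$, so $\nabla_t\nabla_yY=0$, and therefore $\nabla_yY=0$. Thus $\psi$ maps line segments to geodesics, which shows that $\psi=\varphi$. The partial derivatives of the map $(t,y)\mapsto X\in\Omega$ are $X^\hor$ and $Y^\hor$. So $P(X)$ is parallel by Lemma~\ref{lm:tangential}.
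\end{proof}

Fix such a map $\varphi$, and identify $N(X)$ with $\R^m$ by a parallel orthonormal frame. The operators
\[
A=R(\,\cdot\,,X)X,\qquad T=R(\,\cdot\,,X)Y,\qquad L=R(\,\cdot\,,Y)Y
\]
are symmetric; for $T$ this follows from $R(X,Y)=0$ and the first Bianchi identity. They vanish on $P(X)$ by Lemma~\ref{lm:tangential}. We regard them, together with $B=B_Y$ and $D=D_Y$, as analytic functions on the strip with values in the $m\times m$ matrices. We write
\[
C=D^\top,\qquad E=B^\top,
\]
and denote partial derivatives by the subscripts $t$ and $y$. Since $N$ contains no non-zero parallel Jacobi field, analyticity gives:
\begin{equation}\label{eq:full}
\text{if $A(t,y)x=0$ for one $y$ and all $t$ in an open interval, then $x=0$.}
\end{equation}

\begin{proposition}\label{prop:system}
The matrices $A$, $C$, $E$ satisfy
\begin{gather}
CA=AC^\top,\qquad EA=AE^\top,\qquad [C,E]A=0,\label{eq:alg}\\
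C_t=-E,\qquad E_t=[A,C],\label{eq:t}\\
C_y=-CE,\qquad E_y=CE_t-E^2,\qquad A_y=CA_t-2EA.\label{eq:y}
\end{gather}
\end{proposition}

\begin{proof}
Fix a point $(t_0,y_0)$ of the strip and vectors $\xi,\eta\in N(X(t_0,y_0))$. Choose a curve $v(s)$ in $\Omega$ through $X(t_0,y_0)$ with velocity $\xi^\hor+\eta^\ver$, and a section $Y(s)\in P(v(s))$ through $Y(t_0,y_0)$. Put
\[
\varphi_s(t,y)=\exp\bigl((t-t_0)v(s)+(y-y_0)Y(s)\bigr).
\]
Near $(t_0,y_0)$ we have $\varphi_0=\varphi$, and Lemma~\ref{lm:surface} applies to $\varphi_s$ for small $s$. Let $\tilde J$ be the variation field. Then $\nabla_t\tilde J=\nabla_sX$ and $\nabla_y\tilde J=\nabla_sY$. Since $X$ and $Y$ are parallel along each $\varphi_s$, we get for instance $\nabla_t\nabla_y\tilde J=R(X,\tilde J)Y$. Using also~\eqref{eq:chain} and Lemma~\ref{lm:tangential}, we see that the $N$-component $J$ of $\tilde J$ satisfies
\[
J_{tt}=-AJ,\qquad J_{ty}=-TJ,\qquad J_{yy}=-LJ,\qquad J_y=BJ+DJ_t .
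\]
At $(t_0,y_0)$ the values $J=\xi$ and $J_t=\eta$ are arbitrary, so we may compare coefficients of $J$ and $J_t$. Differentiating the last equation with respect to $t$ and $y$ yields
\begin{equation}\label{eq:first}
D_t=-B,\qquad B_t=DA-T,\qquad D_y=-BD,\qquad B_y=-B^2+DT-L.
\end{equation}
The identities $(AJ)_y=(TJ)_t$ and $(TJ)_y=(LJ)_t$ yield
\begin{equation}\label{eq:second}
T=AD,\qquad AB=T_t-A_y,\qquad L=TD,\qquad TB=L_t-T_y .
\end{equation}
By~\eqref{eq:second}, the matrices $AD$, $AB$ and $TB$ are symmetric. So $T=AD=CA$, $AB=EA$ and $L=C^2A$, and moreover $CEA=TB=(TB)^\top=ECA$. This is~\eqref{eq:alg}. Transposing~\eqref{eq:first} gives the four equations for the derivatives of $C$ and $E$. Finally, $A_y=(CA)_t-EA=CA_t-2EA$.
\end{proof}

The next proposition is the central step. The distribution $N$ on a tangent space is integrable exactly when all $D_Y$ are symmetric, so this is the orthogonality statement announced in the introduction.

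\begin{proposition}\label{prop:symmetric}
If $A$ is invertible on a non-empty open set, or semidefinite on a non-empty open set, then $C$ is symmetric.
\end{proposition}

\begin{proof}
By analyticity it is enough to prove this on some non-empty open set.

\smallskip
\textit{Case \textup{(i)}: $A$ is invertible.}
\smallskip

By~\eqref{eq:alg} we have $[C,E]=0$. Differentiating with respect to $t$ and using~\eqref{eq:t}, we obtain $[C,[A,C]]=0$. Since $CA=AD$, this reads
\[
0=C^2A-2CAC+AC^2=A(D^2-2DC+C^2).
\]
We cancel $A$ and take the trace to get $\tr(D-C)^2=0$. The matrix $D-C$ is real and skew-symmetric, so $D=C$.

\smallskip
\textit{Case \textup{(ii)}: $A$ is semidefinite.}
\smallskip

We pass to smaller open rectangles finitely many times. First we may assume that $W_0=\im A$ has constant dimension. By~\eqref{eq:alg}, the matrices $C$ and $E$ preserve $W_0$, commute on it, and are self-adjoint for the definite form $(Ax,Ax')\mapsto\langle Ax,x'\rangle$. So they are simultaneously diagonalizable on $W_0$ with real eigenvalues. We may assume that the pairs of joint eigenvalues $(a,b)$ and the joint eigenspaces are smooth, and that any two of the functions $a$ agree either everywhere or nowhere.

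Let $G$ be $E$ or $C+tE$. By~\eqref{eq:t}, $G_t$ is $[A,C]$ or $t[A,C]$. Since $C$ and $G$ preserve $\im A$ and commute on it,
\[
\tr\bigl(G^{j}[A,C]\bigr)=\tr\bigl([C,G^{j}]A\bigr)=0\qquad\text{for all }j\ge0.
\]
Thus the spectrum of $G$ does not depend on $t$. Hence $b$ and $a+tb$ do not depend on $t$, that is,
\begin{equation}\label{eq:ab}
b_t=0,\qquad a_t=-b.
\end{equation}
In particular $a$ determines $b$, and we write $W_0=\bigoplus_aW_0^a$ for the decomposition into joint eigenspaces.

Let $W_j^a$ be spanned by the $t$-derivatives of order at most $j$ of the sections of $W_0^a$, and let $W_j=\sum_aW_j^a$. We may assume that these spaces have constant dimension for $j\le m$. If $W_j=W_{j+1}$, then $W_j$ does not depend on $t$, and $W_j=\R^m$ by~\eqref{eq:full}. Hence $W_m=\R^m$. We prove by induction on $j$:
\begin{itemize}
\item[(a)] $Cw=aw$ and $Ew=bw$ for all $w\in W_j^a$;
\item[(b)] $w_y-Cw_t\in W_j$ for all sections $w$ of $W_j$.
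\end{itemize}
For $j=0$, (a) holds by definition, and (b) follows from the equation for $A_y$ in~\eqref{eq:y}.

Assume (a) and (b) for $j$, and let $w$ be a section of $W_j^a$. Then $E_tw=-(C-a)Aw$. We differentiate the two equations in (a), using \eqref{eq:t}, \eqref{eq:y} and~\eqref{eq:ab}:
\begin{align}
(C-a)w_t&=0, & (E-b)w_t&=(C-a)Aw,\label{eq:wt}\\
(C-a)w_y&=(a_y+ab)w, & (E-b)w_y&=(b_y+b^2)w+C(C-a)Aw.\label{eq:wy}
\end{align}
By (b) and~\eqref{eq:wt} we can write $w_y=aw_t+\tilde w$ with $\tilde w\in W_j$. Then $(C-a)\tilde w=(a_y+ab)w$. The left hand side lies in $\bigoplus_{a'\ne a}W_j^{a'}$ and the right hand side lies in $W_j^a$. So both vanish, and $\tilde w\in W_j^a$. It follows that $(E-b)w_y=a(C-a)Aw$. Comparing with~\eqref{eq:wy}, we find
\[
(C-a)^2Aw=-(b_y+b^2)w.
\]
Again the two sides lie in complementary sums of eigenspaces, so both vanish. As $C$ is diagonalizable on $W_0$, we conclude that
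\begin{equation}\label{eq:AW}
Aw\in W_0^a .
\end{equation}
Now~\eqref{eq:wt} gives (a) for $j+1$. In particular, $W_{j+1}$ is invariant under $C$ and $E$, so it suffices to check (b) on generators. This follows from $w_{ty}-Cw_{tt}=(w_y-Cw_t)_t-Ew_t$, and the induction is complete.

Thus $\R^m$ is the direct sum of the eigenspaces $W^a=W^a_m$ of $C$. By \eqref{eq:wt} and~\eqref{eq:AW} for $j=m$, they are independent of $t$ and invariant under $A$. Hence $AC=CA$, and transposing gives $C^\top A=AC^\top=CA$. So $C^\top$ acts on $W_0^a$ as multiplication by $a$, which implies $W_0^a\perp W^{a'}$ for $a'\ne a$. Since $W^{a'}$ does not depend on $t$, differentiation gives $W^a\perp W^{a'}$. Therefore $C$ is symmetric.
\end{proof}

So far our arguments have been local in nature. Completeness enters now, to exclude the behaviour of a cone.

\begin{proposition}\label{prop:complete}
If $v\in\Omega$ and $Y_0\in P(v)$ are such that $C$ is symmetric, then $B=0$ along the line $y=0$.
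\end{proposition}

\begin{proof}
By~\eqref{eq:alg}, $A$ commutes with $C$. By~\eqref{eq:t}, $E$ is symmetric, and $E$ and $[C,E]$ are independent of $t$. Transposing $[C,E]A=0$ and using~\eqref{eq:full}, we get $[C,E]=0$.

Suppose that $b\ne0$ is an eigenvalue of $E$ on the line $y=0$, with eigenspace $V$. Fix $t_0$. Then $V$ is spanned by eigenvectors of $C(t_0,0)$. Let $e\in V$ be one of them, with eigenvalue $a$. We claim that $A(t_0,0)e=0$.

Replace $(v,Y_0)$ by the values of $X$ and $Y-aX$ at $(t_0,0)$. This is an affine change of the parameters of $\varphi$, which replaces $C$ by $C-a$ and does not change $A$ or $E$. So we may assume that $t_0=0$ and $a=0$. Along the line $t=0$, equation~\eqref{eq:y} gives $E_y=-E^2$, and hence
\[
Ee=\frac{b}{1+by}\,e
\]
for small $y$. Then $C_y=-CE$ shows that $Ce=0$. Transposing the last equation in~\eqref{eq:y}, we obtain
\[
(Ae)_y=A_tCe-2AEe=-\frac{2b}{1+by}\,Ae .
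\]
Consider the complete geodesic $y\mapsto\varphi(0,y)$, and extend $e$ and $X$ to parallel fields along all of it. We have shown that the field $(1+by)^2R(e,X)X$ is parallel for small $y$. By analyticity it is parallel for all $y$. It vanishes at $y=-1/b$, so it vanishes at $y=0$, as claimed.

Hence $A(t,0)V=0$ for all $t$, contradicting~\eqref{eq:full}. So the symmetric matrix $E$ vanishes for $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
In an irreducible symmetric space, $R(Y,v)v=0$ implies $[Y,v]=0$ in the Lie algebra of the isometry group, and hence $R(Y,v)=0$. So~\eqref{eq:star} is necessary.

Conversely, assume~\eqref{eq:star}. As $M$ is irreducible, it is not flat, so $k<n$. In case (i) let $U$ be the set of vectors $v$ with $\dim\ker R_v=k$. In case (ii) let $U$ be the set of regular vectors over the given open subset of $M$. In both cases $U$ is a non-empty open subset of $\Omega$. By Propositions~\ref{prop:symmetric} and~\ref{prop:complete} and Lemma~\ref{lm:tangential}, we have $B_Y=0$ for all $v\in U$ and $Y\in P(v)$. This means that $P$ is parallel along all horizontal curves in $U$.

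Differentiating~\eqref{eq:star} repeatedly in horizontal directions, we now get $(\nabla^j_{x_1,\dots,x_j}R)(Y,v)=0$ for all $j$, all $v\in U$ and all $Y\in P(v)$. By the pair symmetry of $\nabla^jR$, this says that $\hol_pv$ is orthogonal to $P(v)$, where $p=\pi(v)$. So $\dim\hol_pv\le n-k\le n-2$. By Theorem~\ref{th:berger}, $M$ is locally symmetric. Being complete and simply connected, it is symmetric.
\end{proof}

\section{The non-flat case}\label{sect:nonflat}

In this section $M$ need not be complete. We call a subspace $S\subseteq T_pM$ \emph{totally geodesic} if it is the tangent space of a totally geodesic submanifold. By Cartan's criterion~\cite[\S10.3]{bco} and Taylor expansion, this holds if and only if $S$ is invariant under all the tensors $\nabla^jR$ with arguments in $S$. We denote by $\hol(S)\subseteq\mathfrak{so}(S)$ the holonomy algebra of the submanifold. It is spanned by the restrictions to $S$ of the endomorphisms $(\nabla^j_{x_1,\dots,x_j}R)(y,z)$ with all arguments in $S$.

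The following lemma rests on the classical observation that normal variations through totally geodesic submanifolds are isometries, cf.~\cite{hermann}.

\begin{lemma}\label{lm:transport}
Let $S_s\subseteq T_{p(s)}M$ be a smooth family of totally geodesic subspaces along a curve. Let $\tau_s\colon S_0\to S_s$ be the parallel transport of the connection induced by orthogonal projection. Then $\tau_s\,\hol(S_0)\,\tau_s^{-1}=\hol(S_s)$.
\end{lemma}

\begin{proof}
It suffices to consider small $s$. For a small ball $O\subseteq S_0$ and a small interval $I$, define $\psi\colon I\times O\to M$ by $\psi(s,x)=\exp_{p(s)}(\tau_sx)$. This map embeds each slice $\{s\}\times O$ as a totally geodesic submanifold. The tangent spaces of these submanifolds form a subbundle $\mathcal S\subseteq\psi^*TM$, which we equip with the induced connection. On each slice this is the Levi-Civita connection.

There is a unique vector field $Z$ on $I\times O$ with $ds(Z)=1$ and $d\psi(Z)\perp\mathcal S$. If $W$ is tangent to the slices and $[Z,W]=0$, then $\nabla_Zd\psi(W)=\nabla_Wd\psi(Z)$. This vector is orthogonal to $\mathcal S$, because the slices are totally geodesic. Hence the differential of the local flow of $Z$, restricted to a slice, is the parallel transport of $\mathcal S$ along the flow lines. In particular, the flow maps slices to slices by local isometries.

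It follows that the holonomy algebras of the slices are invariant under parallel transport along the flow lines. They are also invariant under parallel transport within the slices. So they form a smooth subbundle of $\End(\mathcal S)$ near $(0,0)$, and this subbundle is parallel in all directions. Restricting it to the curve $s\mapsto(s,0)$ gives the assertion.
\end{proof}

Let $S$ be totally geodesic, and let $A_1,\dots,A_r$ be an orthonormal basis of $\hol(S)$ for the trace form. For $w\in S$ and $j\ge1$ put
\[
Q_w=\sum_{i=1}^r\langle A_iw,\,\cdot\,\rangle A_iw\in\End(S),\qquad f^S_j(w)=\tr Q_w^j .
\]
These homogeneous polynomials do not depend on the choice of basis.

\begin{lemma}\label{lm:polynomial}
If $\hol(S)$ is non-zero and non-transitive, then some $f_j^S$ is not constant on the unit sphere of $S$.
\end{lemma}

\begin{proof}
The symmetric operator $Q_w$ has rank $\dim\hol(S)w$, so it suffices to show that this dimension is not constant on $S\setminus0$. If $\hol(S)$ is irreducible, then by Theorem~\ref{th:berger} it acts by the isotropy representation of a symmetric space of rank at least two. Such a representation has non-zero singular orbits.

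Otherwise, the de Rham decomposition~\cite[IV.5.4]{kn} gives $S=S'\oplus S''$ and $\hol(S)=\hol'\oplus\hol''$, where $\hol'\ne0$ acts irreducibly on $S'$, $\hol''$ acts on $S''$, and $S''\ne0$. For non-zero $w'\in S'$ and $w''\in S''$ we then have $\dim\hol(S)(w'+w'')>\dim\hol(S)w''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nonflat}]
We first choose the submanifolds smoothly. For $d\ge2$, let $\mathcal G_d$ be the analytic manifold of pairs $(v,S)$, where $S$ is a $d$-dimensional subspace of a tangent space and $v\in S$. Consider the pairs for which $S$ is totally geodesic and $\dim\hol(S)w\le d-2$ for all $w\in S$. In terms of a local analytic frame of $S$, these conditions are the vanishing of a family of analytic functions. Locally, finitely many of them suffice, since the ring of analytic functions on a compact cube is Noetherian~\cite{frisch}. So these pairs form an analytic subset of $\mathcal G_d$, which is a countable union of analytic submanifolds~\cite[\S2]{bm}. The same is true of its open subset on which $\hol(S)\ne0$.

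By hypothesis, for some $d$ one of the latter submanifolds projects onto a subset of $TM$ of positive measure. By Sard's theorem the projection is a submersion at some point, and so it has a local section. We obtain a connected open set $U\subseteq TM\setminus0$ and a smooth family of totally geodesic subspaces $S(v)\ni v$, $v\in U$, such that $\hol(S(v))$ is non-zero and non-transitive.

Fix $v_0\in U\cap T_pM$, put $S_0=S(v_0)$, and choose $j$ as in Lemma~\ref{lm:polynomial} for $S_0$. Define $f(v)=f_j^{S(v)}(v)$. By Lemma~\ref{lm:transport}, the algebras $\hol(S(v))$ form a parallel bundle over $U$. So $f$ is smooth, and along any curve $v(s)$ in $U$ we have $f(v(s))=f_j^{S(v(0))}(\tau_s^{-1}v(s))$. Therefore
\begin{equation}\label{eq:df}
\frac{d}{ds}f(v(s))=\bigl\langle\xi(v(s)),\nabla_sv\bigr\rangle,\qquad\text{where }\xi(v)=\bigl(\grad f_j^{S(v)}\bigr)(v).
\end{equation}
In particular, the horizontal derivatives of $f$ vanish. By Lemma~\ref{lm:function} and~\eqref{eq:df}, the space $\hol_pv$ is orthogonal to $\xi(v)$ for all $v\in U\cap T_pM$. It is also orthogonal to $v$. So it remains to find a vector $v$ for which $v$ and $\xi(v)$ are linearly independent.

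For $v\in T_pM$ near $v_0$, let $\tau_v\colon S_0\to S(v)$ be the transport along the line segment from $v_0$ to $v$. The differential of $v\mapsto\tau_v^{-1}v$ at $v_0$ is the orthogonal projection $T_pM\to S_0$. Hence the image of this map contains an open subset of $S_0$. By the choice of $j$, the vectors $w$ and $(\grad f_j^{S_0})(w)$ are linearly independent for a dense set of $w\in S_0$. Take $v$ such that $w=\tau_v^{-1}v$ has this property. Then $v$ and $\xi(v)=\tau_v(\grad f_j^{S_0})(w)$ are linearly independent, and $\dim\hol_pv\le n-2$.
\end{proof}

\section{Some consequences and examples}\label{sect:appl}

Condition~\eqref{eq:star} is automatic when the curvature operator has a sign, even if only on a small open set.

\begin{corollary}\label{cor:operator}
Let $M$ be a complete simply connected real analytic Riemannian manifold of rank at least two. If the curvature operator is non-negative, or non-positive, on some non-empty open subset, then $M$ is a Riemannian product or a symmetric space.
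\end{corollary}

\begin{proof}
Let $v$ be a regular vector over this open subset, and let $Y\in P(v)$. The quadratic form of the curvature operator is semidefinite and vanishes on $Y\wedge v$, so $R(Y,v)=0$. By Lemma~\ref{lm:regular}, $M$ satisfies~\eqref{eq:star}. If $M$ is irreducible, Theorem~\ref{th:main}~(ii) applies.
\end{proof}

Kollross and Samiou~\cite{ks} studied homogeneous spaces with a totally geodesic submanifold $\Sigma$ into which every geodesic can be moved by an isometry. Sections of polar isotropy actions have this property, cf.~\cite[\S2]{ddk}. They proved that the space is locally symmetric if $\dim\Sigma=2$, and that it need not be if $\Sigma$ has higher dimension. Di Scala~\cite{discala} proved local symmetry when $\Sigma$ is a compact locally symmetric section of a polar action with a fixed point. The following immediate consequence of Theorem~\ref{th:nonflat} requires neither polarity nor compactness.

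\begin{corollary}\label{cor:sections}
Let $M$ be an irreducible simply connected Riemannian homogeneous space, and let $\Sigma$ be a connected totally geodesic submanifold into which every geodesic can be moved by an isometry. If $\Sigma$ is not flat, and is locally reducible or locally symmetric of rank at least two, then $M$ is a symmetric space.
\end{corollary}

In a Hermitian symmetric space of rank $r$, every vector is tangent to a totally geodesic product of $r$ complex curves~\cite{wolf}. This polydisc theorem has the following converse.

\begin{corollary}\label{cor:polydisc}
Let $M$ be a real analytic K\"ahler manifold in which every vector is tangent to a totally geodesic complex submanifold that is locally a Riemannian product of at least two complex curves. Then $M$ is locally reducible or locally Hermitian symmetric.
\end{corollary}

\begin{proof}
If $M$ is flat, it is locally reducible. Otherwise the holomorphic sectional curvature is non-zero on a non-empty open set of vectors. The submanifolds tangent to these vectors are not flat, and Theorem~\ref{th:nonflat} applies.
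\end{proof}

The next example is of the kind considered in~\cite{ss}. It shows that~\eqref{eq:star} cannot be omitted from Theorem~\ref{th:main}, nor replaced by smallness of $R(Y,v)$. It also shows that the submanifolds in Theorem~\ref{th:nonflat} must be non-flat.

\begin{example}\label{ex:twist}
Let $\R$ act on the product $S^3\times S^3\times\R$ of two unit spheres and a line by
\[
t\cdot(x_1,x_2,s)=(e^{i\varepsilon t}x_1,e^{i\varepsilon t}x_2,s+t).
\]
The quotient $M_\varepsilon$ is $S^3\times S^3$ with a homogeneous metric of non-negative curvature, which tends to the product metric as $\varepsilon\to0$. Let $\eta$ be the $1$-form dual to the generator of the action. Every horizontal geodesic lies in a product of two great circles and $\R$, on which $\eta$ has constant coefficients. So it lies in a horizontal $2$-flat, and every geodesic of $M_\varepsilon$ lies in a $2$-flat.

Let $v_1$, $v_2$ be unit vectors tangent to the two spheres and orthogonal to the Hopf circles, and let $v=v_1+v_2$. Then $\ker R_v$ has dimension two for $\varepsilon=0$, and hence for small $\varepsilon$. For such $\varepsilon$ the rank is two, (i) and (ii) hold, and $P(v)=\spann\{v_1,v_2\}$. By O'Neill's formula~\cite[9.28]{besse}, $\langle R(v_1,v_2)iv_1,iv_2\rangle$ is a non-zero multiple of $d\eta(v_1,iv_1)\,d\eta(v_2,iv_2)$. So~\eqref{eq:star} fails for $\varepsilon\ne0$.

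The parallel extension of any $Y\in(\hol_pv)^\perp$ satisfies $R(Y,\dot\gamma_v)=0$. Hence $(\hol_pv)^\perp$ is a proper subspace of $P(v)$, and the holonomy is transitive. Thus $M_\varepsilon$ is irreducible and not symmetric.
\end{example}

\begin{example}\label{ex:cone}
Completeness cannot be omitted from Theorem~\ref{th:main} either; cf.~\cite{bsam} for the rank of cones. Consider the metric $dr^2+c^2r^2g$ on $(0,\infty)\times S^{n-1}$, where $g$ is the round metric, $n\ge3$ and $0<c<1$. Its curvature is non-negative, and $R(\partial_r,\,\cdot\,)=0$. For non-radial $v$ we have $P(v)=\ker R_v=\spann\{v,\partial_r\}$. So the rank is two, and (i), (ii) and~\eqref{eq:star} hold. But the holonomy algebra contains $\mathfrak{so}(n-1)$ and the radial direction is not parallel, so the holonomy algebra is $\mathfrak{so}(n)$.
\end{example}

\section{Open questions}\label{sect:open}

We have not been able to remove the alternative (i) or (ii) from Theorem~\ref{th:main}. It is used only in Proposition~\ref{prop:symmetric}, and we know of no example showing that it is needed. We also do not know whether the theorem holds for smooth metrics on compact manifolds.

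Our results say nothing about manifolds of higher rank whose flats have curved normal bundles. Example~\ref{ex:twist} and the examples of~\cite{ss} are quotients of products or symmetric spaces by small groups of isometries. Does every complete manifold of non-negative curvature and higher rank arise by a construction of this kind? Can an irreducible non-symmetric one be K\"ahler?

Finally, the sections treated here all have higher rank. Sections with transitive holonomy, such as the totally geodesic complex hyperbolic planes of Damek-Ricci spaces, do not force symmetry in general. It would be interesting to describe the manifolds in which every geodesic lies in a proper totally geodesic submanifold of dimension at least two with flat normal bundle, whatever its intrinsic geometry.

\end{document}
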